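# A dimension-free central limit theorem for sample covariance eigenvalues, up to the critical window

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a central limit theorem for individual eigenvalues of a sample covariance matrix under one Lyapunov-type condition on the population spectrum. It requires no macroscopic spectral gap, no structure on the eigenvectors, no relation between dimension and sample size, and no independence between coordinates. In the spiked model the condition is exactly that the spike lie above the critical window. We deduce universality for long-memory linear processes, and find a phase transition at the border between long and short memory.

## 1. Introduction

Let $z,z_1,\dots,z_n$ be i.i.d. vectors in $\mathbb F^N$, where $\mathbb F=\mathbb R$ or $\mathbb C$, with $\mathbb E zz^*=I$. For a deterministic positive semidefinite matrix $\Gamma$ over $\mathbb F$, put
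$$S=\frac1n\sum_{j=1}^n\Gamma^{1/2}z_jz_j^*\Gamma^{1/2}.$$
The dimension $N$, the matrix $\Gamma$ and the law of $z$ may depend on $n$, and limits are taken as $n\to\infty$. Let $\lambda_k$ and $\hat\lambda_k$ be the eigenvalues of $\Gamma$ and $S$ in decreasing order, with orthonormal eigenvectors $u_k$ and $\hat u_k$. For a simple eigenvalue $\lambda_k>0$, set
$$\Xi_k=\sqrt n\Big(\frac{\hat\lambda_k}{\lambda_k}-1-\frac1n\sum_{l\ne k}\frac{\lambda_l}{\lambda_k-\lambda_l}\Big).$$

### 1.1 Previous results

Merlevède, Najim and Tian [1, Theorem 2.2] proved that $\Xi_1$ is asymptotically normal under the following assumptions:

- the coordinates of $z$ are i.i.d. and centered, with a finite fourth moment;
- $N/n\to r\in(0,\infty)$, the spectral distributions of $\Gamma$ are tight, and $\lambda_1\to\infty$;
- $\limsup\lambda_2/\lambda_1<1$;
- $u_1$ is the first coordinate vector, or the data are Gaussian.

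Tian [2] obtained joint limits, also for separable models, still under macroscopic gaps. For general eigenvectors and non-Gaussian entries he needs $\operatorname{tr}\Gamma=o(\sqrt n\lambda_1)$, or eight moments and $\operatorname{tr}\Gamma^2=o(\sqrt n\lambda_1^2)$.

Cai, Han and Pan [3] allow general eigenvectors and four moments, with $o(n^{1/6})$ divergent spikes above a bounded spectrum. For other spiked models built from independent entries, some with more spikes, see [4–8]. For finite-rank perturbations of the identity, Bao, Ding, Wang and Wang [9] come within $n^{-1/3+\delta}$ of the Baik–Ben Arous–Péché threshold [10], assuming independent entries with all moments.

With dependent coordinates, Jirak and Wahl [11] treat the perturbative regime, in which $\hat\lambda_k$ can be centered at $\lambda_k$. Dinh, Le and Ho [12] reduce the problem to a bounded leading block with arbitrary internal gaps. They assume a macroscopic gap below the block, $\operatorname{tr}\Gamma=o(n\lambda_1)$, and eighth-order moment bounds. Local laws for dependent coordinates are proved in [13, 14].

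### 1.2 The main theorem

We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_2$ for the Hilbert–Schmidt norm. The notation $X_n\approx Y_n$ means that both sequences are tight and that the Lévy–Prokhorov distance between their laws tends to zero. Define
$$Q(M)=z^*Mz-\operatorname{tr}M,\qquad \psi(x)=\sup_{M=M^*,\ \|M\|_2\le1}\mathbb E\big[Q(M)^2\mathbf 1_{|Q(M)|>x}\big].$$

Fix $m\ge1$ and let $\mathcal I=\{i+1,\dots,i+m\}$, where $i\ge0$ may depend on $n$. Suppose that $\ell=\lambda_{i+1}>0$ and that $\lambda_k\neq\ell$ for $k\notin\mathcal I$. Let $U$ be the matrix with columns $u_k$, $k\in\mathcal I$. Put
$$b_k=\frac{\lambda_k}{\ell-\lambda_k},\qquad B=\sum_{k\notin\mathcal I}b_ku_ku_k^*,$$
$$\theta=1+\frac{\operatorname{tr}B}n,\qquad \kappa=\frac{\operatorname{tr}B^2}n,\qquad \varepsilon=1-\kappa,\qquad \mu=1+\frac{\operatorname{tr}|B|^3}n. \tag{1}$$
Our assumptions are the following, with $K$ a constant.

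**(L)** $\varepsilon>0$ and $\Lambda:=\mu\,n^{-1/2}\varepsilon^{-3/2}\to0$.

**(M)** $\psi(0)\le K$ and $\psi(n^{1/4})\log(2/\varepsilon)\to0$.

**(S)** Either $\mathbb F=\mathbb R$, or $\mathbb E|z^\top Mz|^2\le K\|M\|_2^2$ for all complex $M$, or $\kappa\to0$.

Let $\tau=2$ if $\mathbb F=\mathbb R$ and $\tau=1$ if $\mathbb F=\mathbb C$. Let $\nu$ be a standard Gaussian vector in $\mathbb F^m$. Let $G_1,G_2$ be independent centered Gaussian Hermitian matrices with the covariances of $U^*zz^*U$ and $\nu\nu^*$ respectively. Thus $G_2$ is GOE or GUE. Set
$$G=G_0+\sqrt\varepsilon\,G_1+\sqrt\kappa\,G_2,\qquad G_0=\sqrt{\varepsilon/n}\;\mathbb E\big[Q(B)\,U^*zz^*U\big]. \tag{2}$$

**Theorem 1.** *Assume (L), (M) and (S). Suppose that the numbers $d_k=\sqrt{n\varepsilon}\,(\lambda_k/\ell-1)$, $k\in\mathcal I$, are bounded.*

*(a) With eigenvalues listed in decreasing order,*
$$\Big(\sqrt{n/\varepsilon}\,\big(\hat\lambda_k/\ell-\theta\big)\Big)_{k\in\mathcal I}\approx\operatorname{eig}\big(\operatorname{diag}(d)+G\big).$$
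*In particular, for $\mathcal I=\{k\}$,*
$$\frac{\Xi_k}{\sqrt{1-\kappa}}\approx\mathcal N\Big(G_0,\ (1-\kappa)\operatorname{Var}|u_k^*z|^2+\kappa\tau\Big). \tag{3}$$

*(b) For $k\in\mathcal I$, $\ \|U^*\hat u_k\|^2=(1+o_P(1))\,\varepsilon/\theta$.*

*(c) If $\kappa\to0$, the left side in (a) differs by $o_P(1)$ from the eigenvalues of $\operatorname{diag}(d)+n^{-1/2}\sum_jU^*(z_jz_j^*-I)U$.*

**Lemma 2.** *Let $z=O\xi$ with $OO^*=I$. Suppose that the finitely or countably many coordinates of $\xi$ are independent and centered, with unit variance, and that the $|\xi_k|^4$ are uniformly integrable in $k$ and $n$. Then $\psi(0)\le K$ and $\psi(n^{1/4})\to0$. If moments of order $4+\delta$ are bounded, then $\psi(n^{1/4})=O(n^{-c})$ for some $c>0$. If $\mathbb E\xi_k^2=0$ for all $k$, the second alternative in (S) holds.*

Condition (L) forces $\varepsilon\ge n^{-1/3}$ eventually. So for independent components, four moments suffice when $\liminf\varepsilon>0$, and $4+\delta$ moments always suffice.

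### 1.3 What is new

**The theorem of [1] under one spectral condition.** If $\kappa\to0$, then (L) is automatic, because $\mu\le1+\sqrt n\,\kappa^{3/2}$. So under (M),
$$\frac1n\sum_{l\ne k}\frac{\lambda_l^2}{(\lambda_k-\lambda_l)^2}\to0\quad\Longrightarrow\quad\Xi_k=\frac1{\sqrt n}\sum_{j=1}^n\big(|u_k^*z_j|^2-1\big)+o_P(1). \tag{4}$$
For $k=1$ and $\limsup\lambda_2/\lambda_1<1$, the hypothesis reads $\operatorname{tr}\Gamma^2=o(n\lambda_1^2)$. This follows from tightness and $\lambda_1\to\infty$. Hence (4) contains [1, Theorem 2.2] and removes its block-diagonal assumption. It also replaces $\sqrt n$ by $n$, and eight moments by four, in the condition of [2]. Gaps may vanish and the index may grow: for $\lambda_l=l^{-\alpha}$ with $\alpha>1/2$ we have $\kappa=O(k^2/n)$, so (4) applies for all $k=o(\sqrt n)$.

**The whole supercritical regime.** Take $\Gamma=\operatorname{diag}(\ell,1,\dots,1)$ with $\ell>1$ and $N/n\to r\in(0,\infty)$. Then (L) is equivalent to $n^{1/3}(\ell-1-\sqrt{N/n})\to+\infty$. This is optimal: when that quantity converges, Gaussian data give a deformed Tracy–Widom limit [10, 15].

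**A mean shift caused by dependence.** For independent components, $\|G_0\|=O(\|B\|/\sqrt n)\to0$. In general $G_0$ survives. For example, let $z=\big(\xi,\,(1+(\xi^2-1)/\sqrt{N-1})^{1/2}\,y\big)$, where $\xi$ is bounded, $\mathbb E\xi^2=1$, and $y$ is an independent standard Gaussian vector in $\mathbb R^{N-1}$. Then $\mathbb EQ(M)^4\le C\|M\|_2^4$, and the spiked model above has $G_0=\sqrt{\varepsilon\kappa}\operatorname{Var}(\xi^2)$.

The value $\kappa=1$ is the threshold for general spectra too.

**Theorem 3.** *Let $\mathcal I=\{1\}$ and $\sqrt n(1-\lambda_2/\lambda_1)\to\infty$. Assume $\psi(0)\le K$, $\psi(n^{1/4})\log n\to0$, and one of the first two alternatives in (S).*

- *If $\limsup\kappa<1$, then (3) holds.*
- *If $\liminf\kappa\ge1$, then $\max(\Xi_1,0)\to0$ in probability.*

*In particular, for standard Gaussian $z$, we have $\Xi_1\Rightarrow\mathcal N(0,\tau)$ if and only if $\kappa\to0$.*

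Finally, let $\xi_t$ be real i.i.d. variables with mean $0$, variance $1$ and a finite fourth moment. Let $X_t=\sum_j\varphi_{t-j}\xi_j$, with $\varphi\in\ell^2(\mathbb Z)$ real. Write $\gamma$ for the autocovariance and $\Gamma=(\gamma(k-l))_{k,l\le N}$. Form $S$ from $n$ independent copies of either $(X_1,\dots,X_N)^\top$ or $\Gamma^{1/2}(\xi_1,\dots,\xi_N)^\top$.

**Theorem 4.** *Let $N/n\to r\in(0,\infty)$, and let $\gamma$ be regularly varying with index $\rho$.*

*(a) If $-1<\rho<0$, then $(\Xi_1,\dots,\Xi_m)\Rightarrow\mathcal N(0,2I_m)$ for every fixed $m$.*

*(b) Let $\rho=-1$ and $\gamma>0$ everywhere. If $\sum_h\gamma(h)=\infty$, put $\kappa_*=0$. Otherwise put*
$$\kappa_*=\frac r{2\pi}\int_{-\pi}^\pi\frac{f(\omega)^2}{(f(0)-f(\omega))^2}\,d\omega,\qquad f(\omega)=\sum_h\gamma(h)e^{\mathrm ih\omega}.$$
*Then $\kappa_*<\infty$. If $\kappa_*<1$, then $\Xi_1\Rightarrow\mathcal N(0,2(1-\kappa_*))$. If $\kappa_*\ge1$ and $\mathbb E|\xi_0|^{4+\delta}<\infty$, then $\max(\Xi_1,0)\to0$ in probability.*

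Part (a) settles the universality question of [1, §3.3]. It was known for the second sampling model when $\rho>-3/4$, with eight moments if $\rho\le-1/2$ [2]. Part (b) answers, for positive $\gamma$, the question in [1, §3.3] about $\rho=-1$.

We do not identify the limit law when (L) fails. Nonlinear processes are covered only if they satisfy (M).

**Method.** We add the samples one at a time, compensating each by a deterministic shift. This idea comes from the barrier method [16, 17], and the shift is a discrete version of the characteristic flow [18]. Along the flow, the normalized squared Hilbert–Schmidt norm of a resolvent follows $y'=y^2$ with $y(0)=\kappa$. It stays finite up to time $1$ exactly when $\kappa<1$. The Schur complement, also used in [1, 4], becomes a martingale plus an explicit drift.

## 2. Reduction to a Schur complement

For Hermitian $H$, write $H_{11},H_{12},H_{21},H_{22}$ for its blocks relative to the columns of $U$ and their orthogonal complement. When $H_{22}$ is invertible, let $F(H)=H_{11}-H_{12}H_{22}^{-1}H_{21}$.

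**Proposition 5.** *Let $H^{(0)}$ be Hermitian and block diagonal, with invertible lower block. Let $B$ be the inverse of that block, extended by zero, and define $\theta,\kappa,\varepsilon,\mu,G$ by (1) and (2). Assume $\theta>0$, (L), (M) and (S). Put*
$$H^{(j)}=H^{(0)}+\frac1n\sum_{l\le j}\big(I-\theta^{-1}z_lz_l^*\big).$$
*With probability tending to one, $H^{(n)}_{22}$ is invertible and has the same inertia as $H^{(0)}_{22}$. Moreover*
$$\sqrt{n\varepsilon}\,\big(F(H^{(0)})-F(H^{(n)})\big)\approx G.$$
*If $\kappa\to0$, the left side equals $n^{-1/2}\sum_jU^*(z_jz_j^*-I)U+o_P(1)$.*

**Proof of Theorem 1.** By scaling and restricting to the range of $\Gamma$, we may assume that $\ell=1$ and that $\Gamma$ is invertible. Every negative $b_k$ is less than $-1$, so $\theta\ge1-\kappa=\varepsilon$.

*Step 1: moving the spectral parameter.* Define $\theta(s),\kappa(s),\varepsilon(s),\mu(s)$ as in (1), using
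$$b_k(s)=\frac{\lambda_k}{s-\lambda_k}=\frac{b_k}{1+(s-1)(1+b_k)}.$$
The function $x(s)=s\theta(s)$ satisfies $x'(s)=\varepsilon(s)$.

Suppose that $s-1=O((n\varepsilon)^{-1/2})$. Since $1+|b_k|\le2(n\mu)^{1/3}$, we have $|s-1|(1+|b_k|)=O(\Lambda^{1/3})$. Hence $b_k(s)=(1+o(1))b_k$ uniformly in $k$, and
$$|\kappa(s)-\kappa|\le C|s-1|\mu=O(\Lambda\varepsilon).$$
Thus $\varepsilon(s)\sim\varepsilon$ and $\mu(s)\sim\mu$. The assumptions persist at $s$, and the law of $G$ changes by $o(1)$.

Fix $t\in\mathbb R$ and put $x_t=\theta+t\sqrt{\varepsilon/n}$. There is $s=1+(t+o(1))/\sqrt{n\varepsilon}$ with $x(s)=x_t$. Since $\theta\ge\varepsilon\gg\sqrt{\varepsilon/n}$, we have $\theta(s)\sim\theta$. Apply Proposition 5 to $H^{(0)}=s\Gamma^{-1}-I$. Here
$$H^{(n)}=\theta(s)^{-1}\Gamma^{-1/2}(x_t-S)\Gamma^{-1/2},\qquad\sqrt{n\varepsilon}\,F(H^{(0)})=tI-\operatorname{diag}(d)+o(1).$$
So with probability tending to one, $S_{22}$ has exactly $i$ eigenvalues above $x_t$ and none equal to it. Also
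$$\Psi(t):=\theta^{-1}\sqrt{n\varepsilon}\,F(x_t-S)\approx tI-\operatorname{diag}(d)-G. \tag{5}$$

*Step 2: $\Psi$ is asymptotically affine.* By Step 1, for each fixed $R$, the matrix $S_{22}$ has no eigenvalue in $[x_{-R},x_R]$ with probability tending to one. On that event,
$$\Psi'(t)=\frac\varepsilon\theta\big(I+S_{12}(x_t-S_{22})^{-2}S_{21}\big). \tag{6}$$
For $|t|\le T<R$, this gives, in the positive semidefinite order,
$$(1+T/R)^{-2}\Psi'(0)\le\Psi'(t)\le(1-T/R)^{-2}\Psi'(0).$$
By (5), $\Psi(T)-\Psi(0)-TI$ is asymptotically tight, with bounds independent of $T$. Integrate over $[0,T]$, and let $n$, then $R$, then $T$ tend to infinity. We get $\Psi'(0)\to I$ in probability. Therefore, uniformly on compact sets,
$$\Psi'(t)=I+o_P(1),\qquad\Psi(t)=\Psi(0)+tI+o_P(1).$$

*Step 3: conclusion.* Inertia is additive under Schur complements. So the number of eigenvalues of $S$ above $x_t$ is $i$ plus the number of negative eigenvalues of $\Psi(t)$. Hence the vector in (a) equals $\operatorname{eig}(-\Psi(0))+o_P(1)$. This proves (a) and (c).

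Put $c=U^*\hat u_k$. The second block of $\hat u_k$ is $(\hat\lambda_k-S_{22})^{-1}S_{21}c$. By (6), $1=(\theta/\varepsilon)\,c^*\Psi'(t)c$, where $t$ is the tight random value with $x_t=\hat\lambda_k$. This proves (b). ∎

## 3. Proof of Proposition 5

Throughout, $n$ is large and constants depend only on $K$ and $m$. Splitting $M$ into Hermitian and anti-Hermitian parts shows that $\mathbb E|Q(M)|^2\le K\|M\|_2^2$ for every $M$.

### 3.1 The recursion

Set
$$a_j=1-\kappa j/n,\qquad h_j=\frac1{na_j},\qquad g_j=\big(\mu n^{-1/2}a_j^{-3/2}\big)^{1/3}.$$
Then $g_j\le g_n=\Lambda^{1/3}\to0$, and
$$\frac{a_{j+1}}{a_j}=\frac{g_j^2}{g_{j+1}^2}=1-\kappa h_j,\qquad\sqrt{h_j}\le g_j^3,\qquad h_j^{3/2}\le\frac{g_j^3}n,\qquad h_j\le n^{-2/3}.$$
Comparison with integrals gives
$$\sum_{j<n}h_j\le C\log(2/\varepsilon),\qquad\sum_{j<n}h_jg_j\le Cg_n. \tag{7}$$

Let $B_j$ be the inverse of $H^{(j)}_{22}$, extended by zero. Put $V_j=U-B_jH^{(j)}U$ and $F_j=F(H^{(j)})$. These two matrices are characterized by $U^*V_j=I$ and $H^{(j)}V_j=UF_j$.

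Adding $I/n$ to $H^{(j)}$ changes $(B_j,V_j,F_j)$ into
$$(\tilde B,\tilde V,\tilde F)=(JB_j,\ JV_j,\ F_j+V_j^*JV_j/n),\qquad J=(I+B_j/n)^{-1}.$$
Write $z=z_{j+1}$, $D=\theta-z^*\tilde Bz/n$ and $\zeta=1/D$. By the Sherman–Morrison formula, subtracting $zz^*/(n\theta)$ then gives
$$\Big(\tilde B+\frac\zeta n\tilde Bzz^*\tilde B,\quad\tilde V+\frac\zeta n\tilde Bzz^*\tilde V,\quad\tilde F-\frac\zeta n\tilde V^*zz^*\tilde V\Big).$$
If $\|B_j\|<n$ and $D>0$, the lower block stays invertible along both line segments. Indeed, along the second one its relative determinant moves affinely from $1$ to $D/\theta>0$. So its inertia is preserved.

We normalize by putting
$$A_j=\sqrt{a_j/n}\,B_j,\qquad W_j=\sqrt{a_j}\,V_j,\qquad\Delta_j=\sqrt{a_j/n}\,\operatorname{tr}(B_j-B_0).$$
Drop the index $j$. Then $J=(I+\sqrt hA)^{-1}$. Put $\tilde A=JA$, $\tilde W=JW$ and
$$Y=\zeta zz^*-I-\sqrt hA,\qquad\dot A=\sqrt h\,\tilde AY\tilde A,\qquad\dot W=\sqrt h\,\tilde AY\tilde W.$$
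The recursion becomes, exactly,
$$(A_{j+1},W_{j+1},\Delta_{j+1})=\sqrt{1-\kappa h}\,\big(A+\dot A,\ W+\dot W,\ \Delta+\operatorname{tr}\dot A\big), \tag{8}$$
$$F_j-F_{j+1}=h\,\tilde W^*Y\tilde W,\qquad1-D=\sqrt h\,\big(Q(\tilde A)+\Delta\big)-h\operatorname{tr}(A\tilde A). \tag{9}$$

### 3.2 Truncation and stopping

Fix a finite set $\mathcal C$ of unit vectors in $\mathbb F^m$, containing the standard basis. Choose it so that homogeneous polynomials of degree two or four in the real coordinates are determined by their values on $\mathcal C$. For $c\in\mathcal C$, write $w=Wc$, $\tilde w=\tilde Wc$ and $\dot w=\dot Wc$.

Call the sample $z$ *good* if
$$|Q(M)|\le\frac{\|M\|_2}{8\sqrt h}\quad\text{for }M=\tilde A,\ \ \tilde A^2,\ \ \tilde A|A|\tilde A,\ \ \tilde w\tilde w^*\ (c\in\mathcal C). \tag{10}$$
We modify the process by omitting the rank-one update for bad samples. This amounts to taking $\zeta=\mathbf 1_{\rm good}/D$ in the formulas above.

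Put $p=\operatorname{tr}A^2$ and $q=\operatorname{tr}|A|^3$. Let $\sigma$ be the first time at which one of the bounds
$$|\Delta|\le g,\qquad|p-\kappa|\le g^2,\qquad q\le300g^3,\qquad\|w\|\le2\ \ (c\in\mathcal C) \tag{11}$$
fails, with $\sigma=n$ if none does. Initially $\Delta=0$, $p=\kappa$, $q\le g^3$ and $\|w\|=1$.

All one-step estimates below are on $\{j<\sigma\}$. We write $\mathbb E_j$ and $\mathbb P_j$ for conditioning on $z_1,\dots,z_j$. By (11), $\|A\|\le Cg$, $\|J-I\|\le C\sqrt h\,g$, and $\operatorname{tr}|A|^k\le Cg^k$ for each fixed $k\ge3$. In particular,
$$\operatorname{tr}\tilde A^2=p+O(g^4)\le\tfrac32,\qquad\|\tilde A^2\|_2\le Cg^2,\qquad\|\tilde A|A|\tilde A\|_2\le Cg^3.$$

Since $h\le n^{-2/3}$, we have $\mathbb P_j({\rm bad})\le Ch\,\psi(n^{1/4})$. By (7) and (M), with probability tending to one no sample is omitted up to time $\sigma$.

For a good sample, (9) gives $|1-D|\le1/2$. So inertia is preserved up to time $\sigma$, and always $0\le\zeta\le2$. We have $\mathbb E_j(1-D)^2\le Ch$ and
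$$\zeta-1=(1-D)+(\zeta-1)(1-D)-\mathbf 1_{\rm bad}. \tag{12}$$
It follows that
$$\mathbb E_j(\zeta-1)^2\le Ch,\qquad\mathbb E_j\zeta=1+\sqrt h\,\Delta+O(h). \tag{13}$$

### 3.3 Three rules for increments

For a random increment $e$, write $e=\mathcal O(\delta)$ if
$$|\mathbb E_je|\le Ch\delta\qquad\text{and}\qquad\mathbb E_j|e|^2\le Ch\delta^2.$$
A sufficient condition is that $|e|\le C\delta$ and $\mathbb E_j|e|\le Ch\delta$. If $e_j=\mathcal O(g_j)$, then Doob's inequality and (7) give
$$\mathbb E\max_{k\le\sigma}\Big|\sum_{j<k}e_j\Big|\le Cg_n\to0. \tag{14}$$

**Rule 1.** *If $M$ is determined by $z_1,\dots,z_j$, then*
$$\sqrt h\operatorname{tr}(MY)=h\Delta\operatorname{tr}M+\mathcal O\big(\|M\|_2+\sqrt h\,|\operatorname{tr}M|\big).$$

*Proof.* We have $\operatorname{tr}(MY)=\zeta Q(M)+(\zeta-1)\operatorname{tr}M-\sqrt h\operatorname{tr}(MA)$. Apply (13), $\mathbb E_jQ(M)=0$ and Cauchy–Schwarz. ∎

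**Rule 2.** *If $M_1,M_2$ are positive semidefinite matrices from the list (10), with traces $t_1,t_2$, then*
$$h\zeta^2(z^*M_1z)(z^*M_2z)=ht_1t_2+\mathcal O\big(\|M_1\|_2\|M_2\|_2+\sqrt h\,t_1t_2\big).$$

*Proof.* Expand $z^*M_kz=t_k+Q(M_k)$. By (10), the term $h\zeta^2Q(M_1)Q(M_2)$ satisfies the sufficient condition with $\delta=\|M_1\|_2\|M_2\|_2$. The other error terms are $\mathcal O(\sqrt h\,t_1t_2)$, because $\mathbb E_j(\zeta^2-1)^2\le Ch$ and $\|M_k\|_2\le t_k$. ∎

Give pairs $X=(w,A)$ the norm $(\|w\|^2+\|A\|_2^2)^{1/2}$. Put $\dot X=(\dot w,\dot A)$ and
$$X^\circ=(w^\circ,A^\circ)=\sqrt h\,(Azz^*w,\ Azz^*A).$$

**Rule 3.** *Let $f$ be a real polynomial whose first three derivatives are bounded on bounded sets, uniformly in $n$. Let $f^{(2)}$ be its quadratic Taylor term at $X$. Then*
$$f(X+\dot X)=f(X)+\mathbb E_jf^{(2)}(X^\circ)+\mathcal O(g).$$

*Proof.* Put $\eta=\sqrt\zeta\,\tilde Az$. Then
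$$\dot A=\sqrt h(\eta\eta^*-A\tilde A),\qquad\dot w=\sqrt h\big(\sqrt\zeta\,\eta\,z^*\tilde w-A\tilde w\big),$$
$$\|\eta\|^2\le3+\zeta|Q(\tilde A^2)|\le3+Cg^2h^{-1/2}. \tag{15}$$
Also $\zeta|z^*\tilde w|^2\le Ch^{-1/2}$ by (10). Hence $\|\dot X\|\le Cg$.

The variable $Z=|z^*w|^2+\|Az\|^2$ satisfies $\mathbb E_jZ^2\le C$, so $\mathbb E_j\|X^\circ\|^2\le Ch$. We claim that $\mathbb E_j\|\dot X-X^\circ\|^2\le Chg^2$. Removing the tildes and the terms not involving $z$ costs at most $Chg^2$. Replacing $\zeta$ by $1$ costs
$$h\,\mathbb E_j\big[(\zeta-1)^2\|Az\|^2Z\big]\le h\,\mathbb E_j\big[(2|\zeta-1|+|Q(A^2)|)Z\big]\le Ch(\sqrt h+g^2).$$
This proves the claim, and shows that $\mathbb E_j\|\dot X\|^2\le Ch$.

Consequently, both the cubic Taylor remainder and $f^{(2)}(\dot X)-\mathbb E_jf^{(2)}(X^\circ)$ are $\mathcal O(g)$. The linear term is $\operatorname{Re}\sqrt h\operatorname{tr}(MY)$, where $M=\tilde wv^*\tilde A+\tilde AM'\tilde A$ and $\|v\|+\|M'\|_2\le C$. Since $\|M\|_2+|\operatorname{tr}M|\le Cg$, this term is $\mathcal O(g)$ by Rule 1. ∎

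### 3.4 The process does not stop early

**The trace.** Rule 1 gives $\operatorname{tr}\dot A=\kappa h\Delta+\mathcal O(g^2)$. Therefore
$$\frac{\Delta_{j+1}}{g_{j+1}}=(1-\kappa h)\frac{\Delta+\operatorname{tr}\dot A}g=\frac\Delta g+\mathcal O(g). \tag{16}$$

**The second moment.** Rule 1 gives $\operatorname{tr}(A\dot A)=\mathcal O(g^3)$. Next,
$$\operatorname{tr}\dot A^2=h\|\eta\|^4-2h\,\eta^*A\tilde A\eta+h\operatorname{tr}\big((A\tilde A)^2\big)=hp^2+\mathcal O(g^3).$$
Here the first term is handled by Rule 2. The variable $h\eta^*A\tilde A\eta$ is nonnegative, is at most $C\sqrt h\,g^2$, and has mean at most $Chg^4$. By (8), we get $p_{j+1}-\kappa=(1+hp)(p-\kappa)+\mathcal O(g^3)$. Since $|p-\kappa|\le g^2$,
$$\frac{p_{j+1}-\kappa}{g_{j+1}^2}=\frac{p-\kappa}{g^2}+\mathcal O(g). \tag{17}$$

**The third moment.** For Hermitian $A$ and $R$,
$$\operatorname{tr}|A+R|^3\le\operatorname{tr}|A|^3+3\operatorname{tr}(A|A|R)+3\operatorname{tr}(|A|R^2)+\|R\|_2^3. \tag{18}$$
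To see this, note that the divided difference of $3x|x|$ at $x,y$ is at most $3(|x|+|y|)$. The Daleckii–Krein formula for the derivative of a matrix function therefore gives
$$\frac{d^2}{dt^2}\operatorname{tr}|A+tR|^3\le6\operatorname{tr}(|A+tR|R^2)\le6\operatorname{tr}(|A|R^2)+6t\|R\|_2^3.$$
The last step uses $\||A+tR|-|A|\|_2\le t\|R\|_2$. Integrating twice proves (18).

Take $R=\dot A$. Rule 1 gives $\operatorname{tr}(A|A|\dot A)=\mathcal O(g^4)$. Since $|A|A\tilde A\ge0$, Rule 2 gives
$$\operatorname{tr}(|A|\dot A^2)\le h\|\eta\|^2\,\eta^*|A|\eta+Chg^5=\kappa hq+\mathcal O(g^5).$$
By (15) and (10),
$$\|\dot A\|_2^3\le h^{3/2}\big(4+\zeta|Q(\tilde A^2)|\big)^3\le256h^{3/2}+\mathcal O(g^6).$$
Using $(1-\kappa h)^3(1+3\kappa h)\le1$ and $h^{3/2}\le g^3/n$, we obtain
$$\frac{q_{j+1}}{g_{j+1}^3}\le\frac q{g^3}+\frac{256}n+\mathcal O(g). \tag{19}$$

**The vectors.** Put $\Sigma=\mathbb E_j[|z^*w|^2zz^*]$. For every $M$,
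$$\operatorname{tr}\big((\Sigma-\|w\|^2I)M\big)=\mathbb E_j[Q(ww^*)Q(M)].$$
By duality, $\|\Sigma-\|w\|^2I\|_2\le C$. Thus
$$\mathbb E_j[w^\circ w^{\circ*}]=hA\Sigma A,\qquad\operatorname{tr}(A\Sigma A)=\kappa\|w\|^2+O(g^2),\qquad\|A\Sigma A\|_2\le Cg^2. \tag{20}$$
Rule 3 and (8) now give
$$\|w_{j+1}\|^2=\|w\|^2+\mathcal O(g). \tag{21}$$

Sum (16), (17), (19) and (21), using (14). With probability tending to one, (11) still holds at time $\sigma$. So with probability tending to one, $\sigma=n$ and the modified process equals the original one. This proves the assertion about inertia.

We have also shown that $W_j^*W_j=I+o_P(1)$. Here and below, $o_P(1)$ terms are uniform in $j\le\sigma$.

### 3.5 Two fourth-order statistics

Let $y$ be an independent copy of $z$. Write $Q_y$ for its centered quadratic forms, and $\mathbb E_y$ for expectation over $y$ only. Define
$$\chi(w,A)=\mathbb E_y\big[Q_y(ww^*)Q_y(A)\big],\qquad\phi(w)=\mathbb E_y|y^*w|^4-(\tau+1)\|w\|^4.$$
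By (M) and Hölder's inequality, Rule 3 applies to both. We claim that
$$\chi(w_j,A_j)=a_j^{3/2}\chi(w_0,A_0)+o_P(1), \tag{22}$$
and, under either of the first two alternatives in (S), that
$$\phi(w_j)=a_j^2\phi(w_0)+o_P(1). \tag{23}$$

It suffices to show that $\mathbb E_jf^{(2)}(X^\circ)=O(hg)$ for $f=\chi$ and $f=\phi$. Indeed, these are homogeneous of degrees $k=3$ and $k=4$, so (8) then gives
$$f(X_{j+1})=(a_{j+1}/a_j)^{k/2}f(X_j)+\mathcal O(g_j).$$
On iterating, the errors receive deterministic monotone weights in $[0,1]$. Summation by parts and (14) show that their total is $o_P(1)$.

*Proof for $\chi$.* The quadratic term is
$$\mathbb E_y\big[Q_y(w^\circ w^{\circ*})Q_y(A)\big]+2\operatorname{Re}\mathbb E_y\big[Q_y(w^\circ w^*)Q_y(A^\circ)\big].$$
The first part has mean $O(hg^2)$ by (20). For the second, take coordinates in an eigenbasis of $A$, with eigenvalues $\alpha_k$. In this paragraph only, subscripts on $y$ and $w$ denote coordinates. Put
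$$T_{klt}=\mathbb E_y\big[(y_k\,y^*w-w_k)(y_l\bar y_t-\delta_{lt})\big]=\mathbb E_y\big[y_ky_l\bar y_t\,y^*w\big]-w_k\delta_{lt}.$$
The mean of the second part is
$$2h\operatorname{Re}\sum_{k,l,t}\alpha_k\alpha_l\alpha_t\,(T_{klt}+w_k\delta_{lt})\,\overline{T_{klt}}.$$
By duality, $\sum_{l,t}|T_{klt}|^2\le C$ for each $k$. The tensor $T'_{klt}=T_{klt}-w_l\delta_{kt}$ satisfies a bound of the same form, and it is symmetric in $k,l$. The mean is bounded in modulus by
$$Ch\sum_{k,l,t}|\alpha_k\alpha_l\alpha_t|\big(|T'_{klt}|^2+|w_l|^2\delta_{kt}+|w_k|^2\delta_{lt}\big)\le Ch\|A\|\,p\le Chg.$$
For the first sum we used $|\alpha_k\alpha_l\alpha_t|\le\|A\|(\alpha_k^2+\alpha_l^2)/2$ and the symmetry.

*Proof for $\phi$.* The quadratic term of $\|w\|^4$ is $2\|w\|^2\|w^\circ\|^2+4(\operatorname{Re}w^*w^\circ)^2$. By (20), its mean is $2\kappa h\|w\|^4+O(hg^2)$. The quadratic term of $\mathbb E_y|y^*w|^4$ is
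$$4\,w^{\circ*}\Sigma w^\circ+2\operatorname{Re}\mathbb E_y\big[(w^*y)^2(y^*w^\circ)^2\big].$$
The first summand has mean $4h\operatorname{tr}(\Sigma A\Sigma A)=4\kappa h\|w\|^4+O(hg^2)$. In the real case, the second summand is half of the first. In the complex case, its mean is $2h\operatorname{Re}\operatorname{tr}(A\Sigma'A^\top\overline{\Sigma'})$, where $\Sigma'=\mathbb E_y[(y^*w)^2yy^\top]$. By (S) and duality, $\|\Sigma'\|_2\le C$, so this mean is $O(hg^2)$.

In both cases the total is $2(\tau+1)\kappa h\|w\|^4+O(hg^2)$. The main terms therefore cancel in $\phi$.

### 3.6 The limit of the Schur complement

Suppose that $0\le\vartheta\le1$ and $\mathbb E_j\vartheta\le Ch$. Let $M$ be Hermitian and determined by $z_1,\dots,z_j$, with $\|M\|_2\le C$. Splitting at $|Q(M)|=n^{1/4}\|M\|_2$ gives
$$\mathbb E_j[\vartheta\,Q(M)^2]\le C\big(hn^{1/2}+\psi(n^{1/4})\big)=o(1).$$
Take $\vartheta=(\zeta-1)^2$, and use (9) and (12). We get, with deterministic bounds uniform in $j$,
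$$\mathbb E_j\big[(\zeta-1)^2Q(\tilde w\tilde w^*)^2\big]=o(1),\qquad\mathbb E_j\big(\zeta-1-\sqrt h\,Q(\tilde A)\big)^2=o(h). \tag{24}$$
Now expand
$$\tilde w^*Y\tilde w=Q(\tilde w\tilde w^*)+(\zeta-1)Q(\tilde w\tilde w^*)+(\zeta-1)\|\tilde w\|^2-\sqrt h\,\tilde w^*A\tilde w.$$
Apply (24) to the second term and (13) to the third, and then remove the tildes. For some deterministic $\delta_n\to0$,
$$\sqrt h\,\tilde w^*Y\tilde w=\sqrt h\,Q(ww^*)+h\chi(w,A)+\mathcal O(\delta_n). \tag{25}$$

Put $\omega_j=\sqrt{\varepsilon/a_j}=g_j/g_n\le1$. Then $\sqrt{n\varepsilon}\,h_j=\omega_j\sqrt{h_j}$, and
$$\sum_{j<n}\omega_jh_j\le C,\quad\sum_{j<n}\omega_jh_ja_j^{3/2}=\sqrt\varepsilon,\quad\sum_{j<n}\omega_j^2h_ja_j^2=\varepsilon,\quad\sum_{j<n}\omega_j^2h_j\to1. \tag{26}$$
The last limit follows from the telescoping identity $n^{-1}\sum_{j<n}(a_ja_{j+1})^{-1}=1/\varepsilon$.

Multiply (25) by $\omega_j$ and sum over $j<\sigma$. The errors contribute $o_P(1)$. By (22), the drift contributes $\sqrt\varepsilon\,\chi(w_0,A_0)+o_P(1)=c^*G_0c+o_P(1)$. This holds for every $c\in\mathcal C$, so (9) gives
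$$\sqrt{n\varepsilon}\,(F_0-F_n)=G_0+\mathcal M+o_P(1),\qquad\mathcal M=\sum_{j<\sigma}\omega_j\sqrt{h_j}\;W_j^*(z_{j+1}z_{j+1}^*-I)W_j.$$
The martingale $\mathcal M$ satisfies the conditional Lindeberg condition, since $\omega_j\sqrt{h_j}\le n^{-1/3}$ and $\psi(n^{1/4})\to0$.

Assume one of the first two alternatives in (S). By (23), first for $c\in\mathcal C$ and then for every fixed $c$,
$$\mathbb E_y|y^*W_jc|^4=a_j^2\,\mathbb E|y^*Uc|^4+(1-a_j^2)\,\mathbb E|\nu^*c|^4+o_P(1).$$
The average of $|\alpha+\upsilon\beta|^4$ over the fourth roots of unity $\upsilon$ that lie in $\mathbb F$ is $|\alpha|^4+|\beta|^4+2(\tau+1)|\alpha\beta|^2$. So the analogous identity holds for $\mathbb E_y[|y^*W_jc|^2|y^*W_jc'|^2]$. The matrices $cc^*$ span the Hermitian matrices, and $W_j^*W_j=I+o_P(1)$. Hence the conditional covariance of $W_j^*yy^*W_j$ is
$$a_j^2\operatorname{Cov}(G_1)+(1-a_j^2)\operatorname{Cov}(G_2)+o_P(1).$$
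By (26), the predictable covariance of $\mathcal M$ is $\varepsilon\operatorname{Cov}(G_1)+\kappa\operatorname{Cov}(G_2)+o_P(1)$. Pass to subsequences along which this bounded covariance converges. The martingale central limit theorem [19, Corollary 3.1] and the Cramér–Wold device give $\mathcal M\approx\sqrt\varepsilon\,G_1+\sqrt\kappa\,G_2$.

Finally, suppose that $\kappa\to0$. Then $\|G_0\|\le K\sqrt\kappa\to0$. Since $U^*W_j=\sqrt{a_j}\,I$ and $W_j^*W_j=I+o_P(1)$, we have $\|W_j-U\|=o_P(1)$. Thus the martingale
$$\mathcal M-n^{-1/2}\sum_{j<\sigma}U^*(z_{j+1}z_{j+1}^*-I)U$$
has predictable variance $o_P(1)$, and is itself $o_P(1)$. This gives the last assertion of the proposition. Lindeberg's theorem then gives the limit law under the third alternative in (S). ∎

## 4. Proofs of Lemma 2 and Theorem 3

**Proof of Lemma 2.** Since $\|O^*MO\|_2=\|O^\top MO\|_2=\|M\|_2$, it suffices to treat forms in $\xi$. The bounds below are dimension-free, so they pass to countably many coordinates.

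For independent centered pairs $(\alpha_k,\beta_k)$, direct expansion gives
$$\operatorname{Var}(\alpha^*M\beta)\le C\|M\|_2^2\,\sup_k\|\alpha_k\|_{L^4}^2\,\sup_k\|\beta_k\|_{L^4}^2.$$
This proves $\psi(0)\le K$ and the assertion about (S).

Truncate each $\xi_k$ at level $T$ and recenter it. Let $Q'$ be the centered quadratic form in the truncated variables, and put $Q''=Q(M)-Q'$, where $\|M\|_2\le1$. The Hanson–Wright inequality gives $\mathbb E|Q'|^4\le CT^8$. The last display gives $\mathbb E|Q''|^2\le C\sup_k\|\xi_k\mathbf 1_{|\xi_k|>T}\|_{L^4}^2$. Also
$$Q^2\mathbf 1_{|Q|>x}\le4|Q''|^2+4|Q'|^2\mathbf 1_{|Q'|>x/2}.$$
Choosing $T=x^{1/8}$ yields
$$\psi(x)\le Cx^{-1}+C\sup_k\big\|\xi_k\mathbf 1_{|\xi_k|>x^{1/8}}\big\|_{L^4}^2,$$
which proves the remaining assertions. ∎

**Proof of Theorem 3.** Normalize $\lambda_1=1$. The gap assumption says that $b_2=o(\sqrt n)$. Since $\mu\le1+b_2\kappa$, condition (L) holds when $\limsup\kappa<1$.

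Suppose that $\liminf\kappa\ge1$, and use the functions of $s\ge1$ from Section 2. Let $s_0$ be the least $s\ge1$ with $\kappa(s)\le1$. Then $\varepsilon(s_0)\to0$, and $\mu(s)\le1+b_2=o(\sqrt n)$ for $s\ge s_0$.

Let $s_1$ be the least $s\ge s_0$ with $\mu(s)\le\sqrt n\,\varepsilon(s)^{7/4}$. Either $s_1=s_0$ or equality holds at $s_1$. In both cases $\varepsilon_1:=\varepsilon(s_1)\to0$, and the ratio $\Lambda$ at $s_1$ is at most $\varepsilon_1^{1/4}$.

Raising $\lambda_1$ to $s_1$ can only increase $\hat\lambda_1$, which is the norm of the Gram matrix $(z_j^*\Gamma z_l/n)_{j,l}$. Theorem 1 applies to the raised matrix, so
$$\hat\lambda_1\le x(s_1)+O_P\big(s_1\sqrt{\varepsilon_1/n}\big).$$

On $[s_0,s_1]$ we have $\kappa(s)\ge1/2$, and hence
$$\varepsilon'(s)=\frac2s\big(\kappa(s)+\mu(s)-1\big)\ge\frac{\mu(s_1)}{s_1}.$$
Thus $s_1-s_0\le s_1\varepsilon_1/\mu(s_1)$. This gives $s_1\le2s_0$. Using the equality at $s_1$ when $s_1>s_0$, it also gives
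$$x(s_1)-x(s_0)\le\varepsilon_1(s_1-s_0)\le s_1\varepsilon_1^{1/4}/\sqrt n.$$

Each $sb_k(s)$ is nonincreasing, so $\kappa(s)\ge(s_0/s)^2$ for $1\le s<s_0$. Integrating $x'=1-\kappa$ gives $x(1)-x(s_0)\ge(s_0-1)^2$. Altogether,
$$\Xi_1=\sqrt n\,(\hat\lambda_1-x(1))\le-\sqrt n\,(s_0-1)^2+s_0\,o_P(1),$$
and the positive part of the right side is $o_P(1)$.

For standard Gaussian $z$, (3) reads $\Xi_1\approx\mathcal N(0,\tau(1-\kappa))$. The last assertion follows by passing to subsequences along which $\kappa$ converges in $[0,\infty]$. ∎

## 5. Proof of Theorem 4

**Lemma 6.** *In the setting of Theorem 4(b), $\lambda_1$ is simple and $\|u_1\|_\infty\to0$. With $b_k=\lambda_k/(\lambda_1-\lambda_k)$,*
$$\sum_{k\ge2}b_k^3=O(N),\qquad\frac1n\sum_{k\ge2}b_k^2\to\kappa_*<\infty.$$

**Proof.** The function $L(h)=h\gamma(h)$ is slowly varying. In particular, $L(h)\ge ch^{-1/12}$ for $h\ge1$. For a unit vector $x\in\mathbb R^N$, extended by zero, put $R_x(h)=\sum_tx_tx_{t+h}$ and
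$$\mathcal E(x)=2\sum_{h=1}^{N-1}\gamma(h)\big(1-R_x(h)\big)=s_N-x^\top\Gamma x,\qquad s_N=\sum_{|h|<N}\gamma(h).$$
The constant unit vector has $1-R_x(h)=h/N$. Karamata's theorem therefore gives $\mathcal E(u_1)=s_N-\lambda_1\le3L(N)$ for large $N$.

Suppose that, for every power of two $P\in[H,N/2]$,
$$\sum_{P\le h<2P}\big(1-R_x(h)\big)\ge\delta P. \tag{27}$$
Then $\mathcal E(x)\ge c\delta\,\mathcal L(H)$, where $\mathcal L(H)$ is the sum of $L(P)$ over these $P$. By slow variation, $\liminf_N\mathcal L(\alpha N)/L(N)\to\infty$ as $\alpha\downarrow0$. Hence, for fixed $\delta$ and large $N$,
$$\text{(27) and }\mathcal E(x)\le6L(N)\quad\text{imply}\quad H\ge c_\delta N. \tag{28}$$

*Delocalization.* Suppose that a coordinate of $u_1$ has modulus at least $\alpha$. At most $4/\alpha^2$ coordinates exceed $\alpha/2$ in modulus. Since $2(1-R_x(h))=\sum_t(x_t-x_{t+h})^2$, (27) holds for $u_1$ with $H=8/\alpha^2$ and $\delta=\alpha^2/16$. This contradicts (28) for large $N$.

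*The first gap.* Let $\gamma_*=\frac12\min_{0\le h<N}\gamma(h)$ and $\Gamma'=\Gamma-\gamma_*\mathbf 1\mathbf 1^\top$. Let $x\ge0$ be the unit Perron vector of $\Gamma'$. It minimizes the energy built from $\gamma-\gamma_*$, which lies between $\mathcal E/2$ and $\mathcal E$. So $\mathcal E(x)\le6L(N)$.

Since $\sum_{h\ge1}R_x(h)\le\|x\|_1^2/2$, (27) holds with $H=\|x\|_1^2$ and $\delta=1/2$. By (28), $\|x\|_1^2\ge cN$. Interlacing gives $\lambda_2\le\lambda_1(\Gamma')=x^\top\Gamma'x$. Hence
$$\lambda_1-\lambda_2\ge\gamma_*\|x\|_1^2\ge cN^{-1/12}.$$

*The other gaps.* For $k\ge2$, partition $\{1,\dots,N\}$ into at most $k-1$ intervals of length at most $M=\lceil N/(k-1)\rceil\le3N/k$. Suppose that $x$ sums to zero on each interval. In the sum $\sum_{P\le h<2P}x_{t+h}$, complete intervals cancel. The surviving terms lie among the first $M$ and last $M$ offsets. Hence $\sum_{P\le h<2P}R_x(h)\le2M$, and (27) holds with $H=12N/k$ and $\delta=1/2$.

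By the Courant–Fischer theorem, $s_N-\lambda_k\ge c\mathcal L(12N/k)$. For $k$ above a fixed $k_0$, this lower bound exceeds $6L(N)$. So $\lambda_1-\lambda_k\ge\frac c2\mathcal L(12N/k)$ for these $k$. Keep only the first term of $\mathcal L$, and use the first gap for $k\le k_0$. We get
$$\lambda_1-\lambda_k\ge c(k/N)^{1/12}\qquad(2\le k\le N).$$

*Moments.* Since $\gamma$ is positive and belongs to $\ell^{6/5}$, Young's inequality gives $\operatorname{tr}\Gamma^6\le N\gamma^{*6}(0)\le CN$. By Cauchy–Schwarz,
$$\sum_{k\ge2}b_k^3\le C(\operatorname{tr}\Gamma^6)^{1/2}\Big(\sum_{k\le N}(N/k)^{1/2}\Big)^{1/2}\le CN.$$
Testing with the constant vector shows that $\lambda_1\to\sum_h\gamma(h)$. If this sum is infinite, the empirical law of the $b_k$ tends to $\delta_0$, because $\operatorname{tr}\Gamma=N\gamma(0)$. Otherwise $f(\omega)<f(0)$ for $\omega\ne0$. Szegő's theorem then shows that the empirical law tends to the law of $f(\omega)/(f(0)-f(\omega))$, with $\omega$ uniform. In both cases the third-moment bound gives convergence of the second moments. ∎

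**Proof of Theorem 4.** Both sampling models have the form $\Gamma^{1/2}O\xi$ with $OO^\top=I$. In the second, $O=I$. In the first, $O=\Gamma^{-1/2}(\varphi_{t-j})_{t\le N,\,j\in\mathbb Z}$; here $\Gamma$ is invertible because the process has a nonzero spectral density. So Lemma 2 applies.

In case (a), $\lambda_k/(N\gamma(N))$ has a positive limit for each fixed $k$ [1, Theorem 2.3]. By [2, §2.1], these limits are distinct and $\|u_k\|_\infty\to0$. In case (b), Lemma 6 gives $\|u_1\|_\infty\to0$.

In both cases the relevant vectors $v_k=O^\top u_k$ satisfy $\|v_k\|_\infty\to0$. Indeed, in the first model $(v_k)_j=\lambda_k^{-1/2}\sum_t\varphi_{t-j}(u_k)_t$. It suffices to split $\varphi$ into a finitely supported part and a small $\ell^2$ remainder.

For symmetric $M$ and $M'$,
$$\operatorname{Cov}(\xi^\top M\xi,\ \xi^\top M'\xi)=2\operatorname{tr}(MM')+(\mathbb E\xi_0^4-3)\sum_jM_{jj}M'_{jj}.$$
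Therefore $\operatorname{Cov}\big((u_k^\top z)^2,(u_l^\top z)^2\big)\to2\delta_{kl}$, and $G_0=O(\|B\|/\sqrt n)$.

In case (a), for $\mathcal I=\{k\}$ with $k$ fixed, we have $\kappa\le C\operatorname{tr}\Gamma/(n\lambda_k)\to0$. The result follows from (4) and Lindeberg's theorem.

In case (b), Lemma 6 gives $\mu=O(1)$, $\kappa\to\kappa_*$ and $b_2=O(n^{1/3})$. If $\kappa_*<1$, apply (3). If $\kappa_*\ge1$, apply Theorem 3. ∎
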